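# The First Shell Transition of Classical Clusters in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global energy minima of $N$ classical particles in a planar harmonic trap with pair repulsion $r^{-2\nu}$. For every exponent from the logarithmic to the inverse-square interaction, $0\le\nu\le1$, we prove that the ground state is a single shell if and only if $N\le5$. No symmetry is assumed and no computer is used. The main step is a sharp inequality for five points in the plane: at fixed moment of inertia, the regular pentagon is the unique minimiser of $\sum(s+r_{ij}^2)^{-1}$ for every $s\ge0$. This extends results known for the logarithmic and Coulomb potentials to an infinite-dimensional cone of interactions. We also prove the circle versus circle-dot comparison of Date, Murthy and Vathsan for all $N$ and $\nu$. Finally, we treat anharmonic traps and a three-body term.

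## I. Introduction

A few repelling particles held in a planar trap arrange themselves in concentric rings. Such clusters serve as models of quantum dots, colloids, dusty plasmas and vortex arrays. Simulations [1] show one ring for up to five particles, and an inner shell from six particles on.

Date, Murthy and Vathsan [2] studied this transition by comparing two equilibria: the regular $N$-gon, written $\bigcirc$, and the regular $(N-1)$-gon with a particle at its centre, written $\bigodot$. They asserted that for every $\nu$ the first has the lower energy exactly when $N\le5$. They derived this for $\nu=1$ and in the logarithmic limit. For other exponents, and for the claim that no third configuration is lower, they relied on numerical work.

The difficult part of the global problem is $N=5$. To our knowledge it has been settled only for two isolated exponents, each time by listing all equilibria.

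- For the Coulomb case $\nu=1/2$, the equilibria are the equal-mass central configurations of celestial mechanics. These were classified by computer for $N=5$ [3] and for $N\le7$ [4].
- The logarithmic case is the five-point case of Mordell's discriminant problem of 1960 [5]. It was recently solved by Wang [6] through a classification of vortex equilibria. See also [7] and the earlier computer algebra of [8].

For a variable exponent the classification is complete for $N=4$ [9–11]. For $N=5$, Hampton [10] gave a local analysis of the pentagon and a conjectural list of equilibria.

We use the dimensionless Hamiltonian

$$
H=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+\frac{1+\omega_L^2}{2}r_i^2+\omega_Lj_i\Big]+gU,\qquad U=\sum_{i<j}v(r_{ij}^2).\tag{1}
$$

Here $g>0$, $\omega_L$ is the Larmor frequency and $j_i$ is the angular momentum of particle $i$. Unless stated otherwise, $v(t)=t^{-\nu}/\nu$ for $\nu>0$ and $v(t)=-\log t$ for $\nu=0$. A *ground state* is a global minimum of $H$, with or without a prescribed total angular momentum $J$. A *single shell* is a configuration whose particles are equidistant from the centre of the trap.

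In Section II we prove the following.

1. **The five-point inequality.** If five distinct points in the plane satisfy $\sum_{i<j}r_{ij}^2=25$, then for every $s\ge0$
$$
\sum_{i<j}\frac1{s+r_{ij}^2}\ \ge\ \frac{10s+25}{s^2+5s+5}.\tag{2}
$$
Equality holds only for the regular pentagon.

2. **Optimality of the pentagon.** Every five-particle ground state is a centred regular pentagon whenever
$$
v(t)=\text{const}+\int_{[0,\infty)}\Big(\frac1{t+s}-\frac1{1+s}\Big)d\mu(s),\tag{3}
$$
where $\mu\neq0$ is a positive measure with $\int(1+s)^{-2}d\mu<\infty$. This includes every exponent $0\le\nu\le1$.

3. **The comparison of [2].** For all $\nu\ge0$ and equal moments of inertia, $U_\bigcirc<U_\bigodot$ when $3\le N\le5$, and $U_\bigcirc>U_\bigodot$ when $N\ge6$.

4. **The transition.** For $0\le\nu\le1$ and all $g$, $\omega_L$ and $J$, a ground state is a single shell if and only if $N\le5$.

The first two statements are the main new results. Some upper limit on $\nu$ is necessary in the second and fourth, because the pentagon is unstable for $\nu>\nu_*\approx2.38$.

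Section III treats other traps, Section IV treats a three-body interaction, and Section V states what remains open. The appendices contain the cases $N\le4$, the proof of the third statement, and the calculation of $\nu_*$.

## II. Ground states in parabolic confinement

Put $\phi=\sum_ir_i^2$. For given positions and given $J$, the least value of $\sum p_i^2$ is $J^2/\phi$. After this minimisation, all terms of (1) except $gU$ depend on the positions only through $\phi$. Hence a ground state minimises $U$ among configurations with the same $\phi$.

Such a minimiser has its centroid at the origin. Otherwise we could centre it and then dilate it back to the same $\phi$, lowering $U$. For a centred configuration, $\sum_{i<j}r_{ij}^2=N\phi$.

We now prove (2). We bound its left side using moments of the squared distances up to third order. This is in the spirit of the polynomial bounds used for energies on spheres [12]. Two further ingredients make it work in the plane. For five points, the cubic moments reduce to one-body sums. We may also measure distances in a stretched metric, adapted to the configuration.

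### Moments of five points

Place the centroid at the origin, so that $\phi=5$, and use principal axes. For some $0\le\beta\le1$ we can write

$$
\vec r_i=\big(\sqrt{1+\beta}\,\xi_i,\ \sqrt{1-\beta}\,\eta_i\big),
$$

where

$$
\sum\xi_i=\sum\eta_i=\sum\xi_i\eta_i=0,\qquad \sum\xi_i^2=\sum\eta_i^2=\tfrac52 .
$$

For collinear points $\beta=1$, and any $\eta$ obeying these conditions may be used. Define vectors $\delta,h\in\mathbb R^5$, each with zero sum, by

$$
\delta_i=\xi_i^2+\eta_i^2-1,\qquad h_i=\xi_i^2-\eta_i^2 .
$$

Since $|h_i|\le1+\delta_i$, we have

$$
|h|^2-|\delta|^2\le5.\tag{4}
$$

For each pair and each $\theta\in[0,1]$, put

$$
u_\theta=(1+\theta)(\xi_i-\xi_j)^2+(1-\theta)(\eta_i-\eta_j)^2-\tfrac52 .
$$

Thus $u_\beta=r_{ij}^2-\frac52$. Writing $\sum'$ for the sum over the ten pairs, we claim that

$$
\begin{aligned}
{\sum}'u_\theta&=0,\\
{\sum}'u_\theta^2&=\tfrac{25}2+25\theta^2+5|\delta+\theta h|^2,\\
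\tfrac1{25}{\sum}'u_\theta^3&=-\sum_i(\delta_i+\theta h_i)^3+3(\theta+\theta^3)\,\delta\cdot h+3\theta^2\big(|\delta|^2+|h|^2-\tfrac54\big).
\end{aligned}\tag{5}
$$

To see this, take five real numbers $x_i$ with zero sum, and let $P_k=\sum x_i^k$ and $x_{ij}=x_i-x_j$. The binomial theorem gives

$$
{\sum}'x_{ij}^2=5P_2,\qquad{\sum}'x_{ij}^4=5P_4+3P_2^2,\qquad{\sum}'x_{ij}^6=5P_6+15P_2P_4-10P_3^2 .
$$

The sixth elementary symmetric function of five numbers vanishes. By Newton's identities this means $P_3^2=3P_6-\frac94P_2P_4+\frac38P_2^3$, so

$$
{\sum}'x_{ij}^6=-25P_6+\tfrac{75}2P_2P_4-\tfrac{15}4P_2^3 .
$$

Apply these formulas to the projections of the points $(\sqrt{1+\theta}\,\xi_i,\sqrt{1-\theta}\,\eta_i)$ on the direction of angle $\psi$, and average over $\psi$. These points have squared radii $R_i=1+\delta_i+\theta h_i$ and squared distances $t=u_\theta+\frac52$. We have $\langle\cos^4\rangle=\frac38$, $\langle\cos^6\rangle=\frac5{16}$, and

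$$
P_2=\tfrac52(1+\theta\cos2\psi),\qquad 4\langle P_4\cos2\psi\rangle=5\theta+n_\theta,
$$

where $n_\theta=(\delta+\theta h)\cdot(h+\theta\delta)$. The result is

$$
{\sum}'t=25,\qquad{\sum}'t^2=5\sum R_i^2+50+25\theta^2,
$$

$$
{\sum}'t^3=-25\sum R_i^3+\tfrac{225}2\sum R_i^2-\tfrac{375}2+\tfrac{375}4\theta^2+75\theta n_\theta .
$$

Substituting for $t$ and $R_i$ gives (5).

### A family of lower bounds

Let $m=s+\frac52$, so that the right side of (2) equals $10m/(m^2-\frac54)$. For $a\ge0$ and $0\le\alpha\le\beta$, attach to each pair the number $q=m+a-u_\alpha$. Then $\sum'q=10(m+a)>0$, and the Cauchy–Schwarz inequality gives

$$
{\sum}'\frac1{s+r_{ij}^2}\ge\frac{(\sum'q)^2}{\sum'q^2(m+u_\beta)}.\tag{6}
$$

It therefore suffices to choose $a$ and $\alpha$ so that

$$
\Delta:=\frac1{25}\Big[\frac{m^2-5/4}{10m}\Big({\sum}'q\Big)^2-{\sum}'q^2(m+u_\beta)\Big]\ge0 .
$$

Write

$$
b=\alpha\beta,\qquad\epsilon=\delta+\alpha h,\qquad d=\delta+\beta h,\qquad X=\epsilon\cdot d .
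$$

Note that $d_i=r_i^2-1$. As $u_\theta$ is affine in $\theta$, the identities (5) can be polarised. The second gives $\sum'u_\alpha u_\beta=\frac{25}2+25b+5X$, and hence

$$
\Delta=-\frac{a^2}{2m}-m\Big(\alpha^2+\frac{|\epsilon|^2}5\Big)+2(m+a)\Big(b+\frac X5\Big)-T,\tag{7}
$$

where $T=\frac1{25}\sum'u_\alpha^2u_\beta$. The third gives

$$
T=-\sum\epsilon_i^2d_i+(2\alpha+\beta+3\alpha b)\,\delta\cdot h+(\alpha^2+2b)\big(|\delta|^2+|h|^2-\tfrac54\big).
$$

Comparing the coefficients of $|\delta|^2$, $\delta\cdot h$ and $|h|^2$, we can rewrite this as

$$
\begin{aligned}
T={}&-\sum\epsilon_i^2d_i+3b|\epsilon|^2+\big[(\beta-\alpha)(1+3b)+3\alpha(1-\beta^2)\big]\,\epsilon\cdot h\\
&+\alpha(\beta-\alpha)\big(|h|^2-|\delta|^2\big)-\tfrac54(\alpha^2+2b).
\end{aligned}\tag{8}
$$

We now express $\alpha$ and $a$ through two parameters $\kappa\ge0$ and $\epsilon_0\in[0,\kappa/2]$, with $\kappa>0$ if $\beta=1$. Set

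$$
k=\kappa+\tfrac25s,\qquad\alpha=\frac{k\beta}{k+3(1-\beta^2)},\qquad A=\kappa-2\epsilon_0,\qquad a=\tfrac52(A+3b).
$$

Then $0\le\alpha\le\beta$ and $a\ge0$. Since $k\ge\kappa$,

$$
b\ge\frac{\kappa\beta^2}{\kappa+3(1-\beta^2)}.\tag{9}
$$

Our choice of $\alpha$ means that $3\alpha(1-\beta^2)=k(\beta-\alpha)$. Also $(\beta-\alpha)h=d-\epsilon$. Using these relations and (4) in (8), we obtain

$$
T\le-\sum\epsilon_i^2d_i+(1+3b+k)X-(1+k)|\epsilon|^2+\tfrac52b-\tfrac{25}4\alpha^2 .
$$

Insert this in (7), use $m\ge\frac52$ in the first term, and put $c_i=r_i^2+\kappa-\frac12$. This gives

$$
\Delta\ge-\frac{a^2}5+\big(\tfrac52+2a\big)b+\tfrac{15}4\alpha^2-2\epsilon_0X+\sum c_i\epsilon_i^2+s\big(2b-\alpha^2+\tfrac15|\epsilon|^2\big).
$$

The last term is nonnegative, and we drop it. Since $\sum\epsilon_i=0$, we have $X=\sum c_i\epsilon_i$. Moreover $\sum c_i=5(\kappa+\frac12)$. Completing the square and substituting for $a$ yields

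$$
\Delta\ge\Phi:=\tfrac52b(1-A)+\tfrac{15}4(\alpha^2+b^2)-\tfrac54A^2-5\big(\kappa+\tfrac12\big)\epsilon_0^2+\sum_{i=1}^5c_i(\epsilon_i-\epsilon_0)^2.\tag{10}
$$

### Choice of the parameters

Let particle 1 be nearest to the origin, and put $\rho=r_1^2$. There are two cases.

**Case 1: $\rho+\beta^2\ge\frac12$.** Take

$$
\kappa=\min\big(\beta^2,\tfrac12\big),\qquad\epsilon_0=\kappa/4 .
$$

Then all $c_i\ge0$ and $A=\kappa/2\le\frac14$. By (9), $b\ge\kappa^2/3$, so the first term of (10) is at least $\frac58\kappa^2$. Each of the two negative terms is at most $\frac5{16}\kappa^2$ in size. Therefore

$$
\Phi\ge\tfrac{15}4\alpha^2+\sum c_i(\epsilon_i-\epsilon_0)^2\ge0 .
$$

If $\Phi=0$, then $\beta=0$ and $\sum(r_i^2-\frac12)(r_i^2-1)^2=0$, with every term nonnegative. As $\phi=5$, all $r_i$ then equal 1.

**Case 2: $\rho+\beta^2<\frac12$.** Take

$$
D=1-\frac{\rho}{1-\beta},\qquad\kappa=\frac{D(2-\rho)}2,\qquad\epsilon_0=\frac D4,
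$$

so that $A=D(1-\rho)/2$. We first check signs.

- If $\beta\le\frac12$, then $D\ge1-2\rho>0$, and $\kappa>D/2\ge\frac12-\rho$.
- If $\beta>\frac12$, then $\rho<\frac12-\beta^2<\frac12(1-\beta)$. So $D>\frac12$, and $\kappa>\frac12-\frac\rho4$.

In both cases $0<D\le1$ and all $c_i>0$. Next,

$$
1+\epsilon_1=(1+\alpha)\xi_1^2+(1-\alpha)\eta_1^2\le\frac\rho{1-\beta}=1-D,
$$

so $(\epsilon_1-\epsilon_0)^2\ge\frac{25}{16}D^2$. The two negative terms of (10) and the term $i=1$ thus add up to at least

$$
\tfrac5{16}D^2\big[\rho(5-\rho)-2(2-\rho)(1-D)\big]=\tfrac5{16}D^2(1-D)\big[1+\rho-(5-\rho)\beta\big].
$$

Here we used $\rho=(1-D)(1-\beta)$. For the first term of (10), we use $A\le D/2$ and $b\ge\kappa\beta^2/(3+D)$, which follows from (9). Hence

$$
\Phi\ge\tfrac5{16}D\,Q(\beta)+\sum_{i\ge2}c_i(\epsilon_i-\epsilon_0)^2,\tag{11}
$$

where

$$
Q(x)=\frac{2(2-\rho)(2-D)}{3+D}\,x^2+D(1-D)\big[1+\rho-(5-\rho)x\big].
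$$

We have $(5-\rho)^2\le25$ and $(2-\rho)(1+\rho)\ge2$. The discriminant of $Q$ is therefore at most

$$
-\frac{D(1-D)}{3+D}\Big[16(2-D)-25D(1-D)(3+D)\Big].
$$

The square bracket is positive, because it equals

$$
25\big(D-\tfrac35\big)^2\big(D+\tfrac65\big)+50\big(D-\tfrac{16}{25}\big)^2+\tfrac{18}{25}.
$$

So $Q(\beta)>0$ if $D<1$. If $D=1$, then $\rho=0$ and $Q(\beta)=\beta^2$. Thus $\Phi\ge0$ again. By (11), $\Phi=0$ requires $\beta=0$, $r_1=0$, and $r_i^2=\frac54$ for $i\ge2$.

This proves (2).

### The case of equality

Equality in (2) requires $\Phi=0$, and hence $\beta=0$. In complex coordinates this says $\sum z_i=\sum z_i^2=0$.

In both cases above, the $n$ particles away from the origin lie on one circle, with $n=5$ or $n=4$. Their elementary symmetric functions satisfy $e_1=e_2=0$. For points of equal modulus, $e_{n-j}$ is a multiple of $\bar e_j$. So $e_1,\dots,e_{n-1}$ all vanish, and these particles form a regular $n$-gon.

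The square with its centre has three distinct distances. Equality in (6) would require the quadratic $(m+a-u)(m+u)$ to take one value at three different $u$, which is impossible. The regular pentagon has the squared distances

$$
t_\pm=\tfrac12(5\pm\sqrt5),
$$

each five times, and it does give equality. Statement 1 is proved.

### Consequences for the shell structure

Because $s$ is arbitrary, (2) can be rescaled to any value of $\phi$. Integrating against $\mu$ proves statement 2. The class (3) contains $1/t$, for which $\mu$ is a point mass at $0$. It contains $-\log t$, with $d\mu=ds$. It also contains $t^{-\nu}$ for $0<\nu<1$, with $d\mu=\pi^{-1}\sin(\pi\nu)\,s^{-\nu}ds$.

The logarithmic member recovers the inequality of [6], namely $\prod_{i<j}|z_i-z_j|^2\le5^5$ when $\sum|z_i|^2=5$, without any classification of equilibria. The other endpoint gives, for any five distinct points in the plane,

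$$
\Big(\sum_{i<j}r_{ij}^2\Big)\Big(\sum_{i<j}r_{ij}^{-2}\Big)\ge125 .
$$

The class also contains the softened Coulomb potential $(r^2+\ell^2)^{-1/2}$, and the potentials $-r^p$ for $0<p<2$.

For $N\le4$, the regular polygon is the unique minimiser for every $\nu\ge0$ (Appendix A). Statement 3 is proved in Appendix B.

It remains to exclude all single shells for $N\ge6$. Here a classical argument applies. Order the particles around a circle of radius $R$. For each $k$, the $N$ angles from a particle to its $k$th successor have mean $2\pi k/N$. The function $v(4R^2\sin^2(\psi/2))$ is convex on $0<\psi<2\pi$, so Jensen's inequality gives $U\ge U_\bigcirc$. By statement 3, $U_\bigcirc>U_\bigodot$ at the same $\phi$. Hence no single shell is a ground state when $N\ge6$, for any $\nu\ge0$. This completes the proof of statement 4.

## III. Effect of the shape of the trap

Replace the confinement $\frac12r_i^2$ in (1) by $W(r_i^2)$. The conclusions above were obtained at fixed $\phi$, so they combine with Jensen's inequality for $W$.

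If $W$ is convex, equal radii minimise $\sum W(r_i^2)$ at fixed $\phi$. The pentagon then minimises the confinement and interaction energies simultaneously. Every five-particle ground state is therefore a regular pentagon, for all interactions (3) and all $\omega_L$ and $J$.

If $W$ is concave, then

$$
W(0)+(N-1)\,W\Big(\frac{\phi}{N-1}\Big)\le N\,W\Big(\frac\phi N\Big).
$$

So for $N\ge6$ and $\nu\ge0$, the configuration $\bigodot$ still has lower energy than any single shell with the same $\phi$.

Consider the traps $r^{2\gamma}$ studied in [2], with $0\le\nu\le1$. The first transition then comes no earlier than $5\to6$ if $\gamma\ge1$, and no later if $0<\gamma\le1$.

## IV. Effect of a three-body term

The three-body model of [2] has the potential energy

$$
V=\frac\phi2+g_1U_1+\frac{g_2}2\sum_{i,j,k\ \mathrm{distinct}}\frac{\vec r_{ij}\cdot\vec r_{ik}}{r_{ij}^2r_{ik}^2},\qquad U_1=\sum_{i<j}r_{ij}^{-2}.
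$$

Put $\vec F_i=\sum_{j\ne i}\vec r_{ij}/r_{ij}^2$. The familiar sum-of-squares form of this interaction [13] is

$$
V=\frac\phi2+(g_1-g_2)U_1+\frac{g_2}2\sum_iF_i^2 .
$$

Since $\sum\vec r_i\cdot\vec F_i=N(N-1)/2$, the Cauchy–Schwarz inequality gives

$$
\sum_iF_i^2\ge\frac{N^2(N-1)^2}{4\phi}.
$$

Both $\bigcirc$ and $\bigodot$ attain this bound, because for them $\vec F_i$ is a fixed multiple of $\vec r_i$.

Let $0\le g_2<g_1$, and apply Section II with $\nu=1$. For $N\le5$, the regular polygon minimises both interaction terms at fixed $\phi$, and it is the only minimiser of $U_1$. It is therefore the ground state. For $N\ge6$, every single shell has higher energy than $\bigodot$.

The ground state thus leaves the single shell exactly between five and six particles throughout $0\le g_2<g_1$. The upper limit is sharp: at $g_2=g_1$, both $\bigcirc$ and $\bigodot$ are ground states for every $N\ge3$.

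## V. Discussion

For $0\le\nu\le1$, the transition between five and six particles holds among all planar configurations. The number five enters the proof through an algebraic fact: the sixth power sum of five numbers is determined by the lower ones.

The transition is not independent of $\nu$, although the comparison of $\bigcirc$ with $\bigodot$ is. For $\nu>\nu_*$, Appendices A and C show that it occurs between four and five particles.

Whether the ground state is a single shell is now decided for all $N$ and all $\nu\ge0$, except for $N=5$ with $1<\nu\le\nu_*$. We expect the pentagon to remain optimal there, but these potentials lie outside the class (3), and we have no proof. For $N\ge6$ we have excluded a single shell but have not identified the ground state. Proving that $\bigodot$ is globally optimal for $N=6$ over a comparable range of exponents remains open.

## Appendix A: Up to four particles

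The case $N=2$ is trivial. For $N=3$, strict convexity of $v$ forces the three distances to be equal. The equilibria for $N=4$ are known [9–11], but a short direct proof of minimality is available. Like the classical Dziobek method, it uses the affine dependence of four planar points.

Normalise $\sum_{i<j}r_{ij}^2=8$, as for the unit square. Choose real $y_i$ with $\sum y_i=0$, $\sum y_i\vec r_i=0$ and $\sum y_i^2=4$. Put $x_{ij}=-y_iy_j$. Summing over the six pairs,

$$
\sum x_{ij}r_{ij}^2=0,\qquad\sum x_{ij}=2,\qquad\sum x_{ij}^2=8-\tfrac12\sum y_i^4\le6 .
$$

Also $x_{ij}\ge-1$, since $4\ge y_i^2+y_j^2+\frac12(y_i+y_j)^2\ge4y_iy_j$.

Let $w$ be the affine function with $w(1)=1$ and $w(-1)=2^{-\nu-1}$. For $x\ge-1$ define

$$
G(x)=\min_{t>0}\,[v(t)+w(x)t].
$$

This equals $(1+1/\nu)\,w^{\nu/(\nu+1)}$ for $\nu>0$, and $1+\log w$ for $\nu=0$. In either case $G''<0$ and $G'''>0$. The quadratic that agrees with $G$ at $-1$ and is tangent to it at $1$ is therefore strictly concave, and it lies below $G$ on $x\ge-1$. Hence

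$$
U\ge\sum G(x_{ij})-8w(0)\ge4G(1)+2G(-1)-8w(0)=4v(1)+2v(2).
$$

Equality forces $|y_i|=1$. It also forces $r_{ij}^2=1$ where $x_{ij}=1$, and $r_{ij}^2=2$ where $x_{ij}=-1$. This is the square.

## Appendix B: The circle and the circle-dot

Take $\phi=1$. For $\nu>0$, put $\lambda_N=\sum_{k=1}^{N-1}(2\sin\frac{k\pi}N)^{-2\nu}$. Then

$$
2\nu U_\bigcirc=N^{\nu+1}\lambda_N,\qquad2\nu U_\bigodot=(N-1)^{\nu+1}(\lambda_{N-1}+2).
$$

**$N\le5$.** By Section II and Appendix A, only $N=5$ with $\nu\ge1$ remains. We need

$$
5t_+^\nu+5t_-^\nu<4\cdot4^\nu+4\cdot2^\nu+2 .
$$

The function $5(t_+/2)^\nu-4\cdot2^\nu$ has a negative derivative at $\nu=1$. Since $t_+/2<2$, it decreases from there on, and so it stays below $1.05$. Convexity gives $t_-^\nu\le0.39\cdot2^\nu+0.61$. The left side is thus at most $4\cdot4^\nu+3\cdot2^\nu+3.05$. This suffices because $2^\nu\ge2$.

**$N=6$.** Here

$$
\nu(U_\bigcirc-U_\bigodot)=6\cdot6^\nu-5\cdot5^\nu-5t_+^\nu+6\cdot2^\nu+3\big(\tfrac32\big)^\nu-5t_-^\nu .
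$$

The bases are in decreasing order and the coefficients change sign three times. By Descartes' rule for exponential sums, there are at most three real zeros, counted with multiplicity. Two of them are $\nu=0$ and $\nu=-1$.

The derivative at $0$ is $\log(6^9/5^{10})>0$, and the sum is positive for large $\nu$. The number of positive zeros is therefore even, and so it is zero.

**$N\ge7$.** For $0<\psi<\pi$ we have the integral [14]

$$
(2\sin\psi)^{-2\nu}=\frac1{2\pi\Gamma(2\nu)}\int_{-\infty}^{\infty}|\Gamma(\nu+ix)|^2e^{(2\psi-\pi)x}\,dx .
$$

Thus $\lambda_N$ is a positive superposition of the functions $\sinh(\pi x)\coth(\pi x/N)-\cosh(\pi x)$. The $N$-derivative of such a function is

$$
\frac{\sinh\pi x}{\pi x}\Big(\frac y{\sinh y}\Big)^2,\qquad y=\frac{\pi x}N,
$$

which increases with $N$. So $\lambda_N$ is convex in $N$. As $\lambda_1=0$, both $\lambda_N-\lambda_{N-1}$ and $\lambda_N/(N-1)$ increase with $N$. Bernoulli's inequality now gives

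$$
\Big(\frac N{N-1}\Big)^{\nu+1}\lambda_N-\lambda_{N-1}-2\ \ge\ \frac{7+\nu}6\lambda_7-\lambda_6-2=\frac{f(\nu)}3,
$$

where

$$
f(\nu)=(7+\nu)\sum_{k=1}^3e^{a_k\nu}-12-6\cdot3^{-\nu}-3\cdot4^{-\nu}.
$$

The exponents $a_k=-2\log(2\sin\frac{k\pi}7)$ are $0.283\ldots$, $-0.894\ldots$ and $-1.335\ldots$, and their sum is $-\log7$. Hence $f(0)=0$ and $f'(0)=3+6\log6-7\log7>0.12$.

The three numbers $7a_k^2+2a_k$ exceed $1$, $3$ and $9.8$ respectively. Also $6\log^23<8$ and $3\log^24<5.8$. Therefore, for $\nu\ge0$,

$$
f''(\nu)\ge1+3e^{-0.9\nu}+4e^{-1.34\nu}-8e^{-1.09\nu}\ge8e^{-1.01\nu}-8e^{-1.09\nu}\ge0 .
$$

The middle step is the arithmetic–geometric mean inequality. It follows that $f(\nu)>0$ for all $\nu>0$.

**The logarithm, $N\ge6$.** As computed in [2],

$$
2(U_\bigcirc-U_\bigodot)=(N-1)(N-2)\log\frac N{N-1}-2\log N .
$$

For $N=6$ this is $2\log(6^9/5^{10})>0$. For $N\ge7$ it exceeds $N-3-2\log N>0$.

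## Appendix C: Instability of the pentagon

This instability was located numerically near $\nu=2.4$ in [2], and was proved for large exponents in [10]. We include a short derivation.

Let $\zeta_j=e^{2\pi ij/5}$ and $\tau=(1+\sqrt5)/2$. For small real $a$ and $b$, take $z_j=\zeta_j+a\zeta_j^3+b\zeta_j^{-1}$. Then $\phi=5(1+a^2+b^2)$, and

$$
\frac{z_j-z_k}{\zeta_j-\zeta_k}=1+a\chi\,\zeta_j\zeta_k-b\,\overline{\zeta_j\zeta_k},
$$

with $\chi=\tau$ for sides and $\chi=-1/\tau$ for diagonals.

Give the sides the weight $w=1$ and the diagonals the weight $w=\tau^{-2\nu}$. The scale-invariant quantity $U\phi^\nu$ has no first-order change. Its second-order change is a positive multiple of

$$
\sum_{\text{two classes}}w\big[(1+\nu\chi^2)a^2+(1+\nu)(b^2-2\chi ab)\big].
$$

The determinant of this form is

$$
(1+\nu)\,\tau^{-2\nu}\big[5\nu+4-\tau^{2\nu+1}+\tau^{-2\nu-1}\big].
$$

The bracket is concave for $\nu\ge0$ and positive at $\nu=0$. It has a single positive zero, $\nu_*\approx2.38$. Beyond this value the pentagon is not a local minimum, so no single shell of five particles is a ground state.

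## References

1. V. M. Bedanov and F. M. Peeters, Phys. Rev. B **49**, 2667 (1994).
2. G. Date, M. V. N. Murthy and R. Vathsan, *Classical many-particle clusters in two dimensions*, arXiv:cond-mat/9802034.
3. T.-L. Lee and M. Santoprete, *Central configurations of the five-body problem with equal masses*, arXiv:0906.0148.
4. M. Moczurad and P. Zgliczyński, *Central configurations in planar n-body problem with equal masses for n = 5, 6, 7*, arXiv:1812.07279.
5. L. J. Mordell, *On a discriminant inequality*, Canad. J. Math. **12** (1960).
6. J. Wang, *The five-point case of Mordell's discriminant inequality*, arXiv:2610.00358.
7. T. Xu, G. Dou and W. Yu, *On the five-point case of Mordell's problem*, arXiv:2610.12504.
8. J.-C. Faugère and J. Svartz, Proc. ISSAC 2012, doi:10.1145/2442829.2442856.
9. A. Albouy, *The symmetric central configurations of four equal masses*, Contemp. Math. **198**, 131 (1996).
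10. M. Hampton, *Planar N-body central configurations with a homogeneous potential*, arXiv:1810.13011.
11. X. Huangfu and H. Shen, *Planar central configurations of four equal masses: classification and Morse indices*, arXiv:2611.06465.
12. H. Cohn and A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. **20**, 99 (2007).
13. F. Calogero and C. Marchioro, J. Math. Phys. **14**, 182 (1973).
14. NIST Digital Library of Mathematical Functions, §5.13.
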